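# Sparse vine copulas with unknown margins in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study parametric regular vine copulas with unknown margins when the dimension $d$ may be exponential in a power of the sample size $n$. The difficulty is governed by the largest $\ell_1$ norm $B$ of the parameters along a chain of nested edges. A penalized tree-by-tree estimator attains the uniform rate $e^{O(B)}\sqrt{\ln(nd)/n}$ without knowing $B$, and every estimator needs $e^{\Omega(B)}$ observations. Under sparsity along chains, we prove the oracle property, even when the non-zero parameters far outnumber the observations. Unknown margins can change the minimax rate itself. For Gaussian vines with partial correlations at most $k^{-\beta}/2$ in tree $k$, $1/2\le\beta<1$, the rate is $\sqrt{\ln d/n}$ with known margins and $(\ln n)^{-\beta/(1-\beta)}$ with unknown margins. All our regularity conditions are bivariate. We verify them for Gaussian, Frank and Clayton copulas, and for Gumbel and Student copulas away from independence.

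## 1 Introduction

This paper concerns semi-parametric copula models with many variables. In fixed dimension, replacing the margins by ranks changes asymptotic variances but preserves the rate $n^{-1/2}$ (Genest, Ghoudi and Rivest, 1995). Fermanian and Poignard (2021) extended this theory to penalized M-estimators with $o(n^{1/4})$ parameters, for fixed $d$. They left open the case where $d$ also diverges, and they pointed to sparse vine copulas as an important application whose regularity conditions would be hard to check.

Existing high-dimensional results for ranks mostly concern statistics that involve a bounded number of variables at a time. This is so for Gaussian copula graphical models (Liu et al., 2012; Xue and Zou, 2012) and for the empirical copula process (Bücher and Pakzad, 2024). A parameter in tree $k$ of a vine involves $k+1$ variables, through $k-1$ layers of estimated nonlinear transformations. The question is how errors accumulate through these layers.

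Hobæk Haff (2013) studied the stepwise estimator of Aas et al. (2009) for fixed $d$. Nagler, Bumann and Czado (2019) gave a heuristic argument for consistent model selection when $d=o(\sqrt n)$. The closest work is that of Gauss and Nagler (2025), who treat stepwise maximum likelihood with diverging $d$ under conditions on the whole system of estimating equations. For untruncated vines, they examine these conditions numerically. They also verify them, with known margins, for Farlie–Gumbel–Morgenstern parameters bounded by $(k+1)^{-\beta}$, $\beta>1$. In that case they require $d^4\ln d=o(n)$ for consistency and $d^6\ln^2d=o(n)$ for normality. They list penalized estimation of vines as an open problem.

We make three contributions. First, we construct an estimator with a finite sample error bound for every vine structure and every parameter value, without truncation, sparsity or decay. Second, we prove its oracle property, with selection of the pair-copula families and a simultaneous Gaussian approximation. Third, we prove that the exponential factor in the bound cannot be avoided. In particular, a vine with only $O(\ln n)$ variables and $O(\ln n)$ non-zero parameters can be impossible to estimate consistently. The fixed-dimensional theory therefore does not extend under a condition on the number of parameters that allows polynomial growth.

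Section 2 defines the model and the estimator, and Section 3 states the main results. Section 4 lets the margins depend on covariates. Section 5 treats the classical families and gives minimax rates. All proofs are in the appendices.

## 2 The framework

We observe $n\ge2$ independent copies of $X=(X_1,\dots,X_d)$, whose margins are continuous and unknown.

A regular vine is a sequence of trees with edge sets $E_1,\dots,E_{d-1}$ (Bedford and Cooke, 2002; Czado, 2019). The nodes of the first tree are $1,\dots,d$. The nodes of each later tree are the edges of the previous one, and two of them can be joined only if they share a node. Put $E=\bigcup_kE_k$.

An edge $e\in E_k$ has a label $(a,b\mid D)$ with $|D|=k-1$, and $a,b$ are its conditioned variables. For $k\ge2$, we call its two end points its *children*. One child involves the variables $D\cup\{a\}$ and has $a$ as a conditioned variable. The other does the same with $b$. The vine structure is arbitrary and given.

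Let $\{C_\eta:\eta\in\Theta\}$ be a family of bivariate copulas, where $\Theta\subset\mathbb R^q$ is compact, $0\in\Theta$, and $C_0(u,v)=uv$. We assume that $X$ follows the simplified vine with parameter $\theta=(\theta_e)_{e\in E}$: for each edge, the conditional copula of $(X_a,X_b)$ given $X_D$ is $C_{\theta_e}$. The set $\Theta$ may comprise several families, as in Section 5.

We work on the logistic scale. Set $\Lambda(x)=(1+e^{-x})^{-1}$ and
$$x_{a|D}=\Lambda^{-1}\big(F_{a|D}(X_a\mid X_D)\big),\qquad H_\eta(x,y)=\Lambda^{-1}\big(\partial_2C_\eta(\Lambda(x),\Lambda(y))\big).$$
Thus $H_0(x,y)=x$. Let $H^*_\eta$ be the same map for the copula $(u,v)\mapsto C_\eta(v,u)$. The pair $(x_{a|D},x_{b|D})$ has standard logistic margins and copula $C_{\theta_e}$, and it is independent of $X_D$. Moreover,
$$x_{a|D\cup b}=H_{\theta_e}(x_{a|D},x_{b|D}),\qquad x_{b|D\cup a}=H^*_{\theta_e}(x_{b|D},x_{a|D}).\tag{2.1}$$
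We use the same symbols for the vectors of their $n$ sample values.

A *chain* is a sequence $e_1,\dots,e_k$ with $e_j\in E_j$, in which each edge is a child of the next. Define
$$B_e=\max\Big\{\sum_{j<k}|\theta_{e_j}|:\ e_1,\dots,e_k=e\text{ is a chain}\Big\},\qquad B=\max_e\,(B_e+|\theta_e|).$$
A chain has only one edge in each tree. Hence $B\le\sum_k\max_{e\in E_k}|\theta_e|$, and $B$ can stay bounded while all $d(d-1)/2$ parameters are non-zero.

**The estimator.** Put
$$t=3\ln(nd),\qquad r_n=\sqrt{t/n}.$$
For $w\in\mathbb R^n$, let $\mathcal R(w)_i=\Lambda^{-1}(\operatorname{rank}(w_i)/(n+1))$, with ties broken by index. Fix a $C^2$ map $f_0:[0,1]^2\to\mathbb R^m$, and set
$$f(x,y)=f_0(\Lambda(x),\Lambda(y)),\qquad\mu(\eta)=\int f_0\,dC_\eta.$$
For instance, $f_0(u,v)=12uv-3$ gives Spearman's rho. Fix also a penalty $p$ and two tuning parameters $\lambda,L>0$.

Start from the vectors $\hat x_j$ obtained by applying $\mathcal R$ to the columns of the data. Then proceed tree by tree, with three steps at each edge $e=(a,b\mid D)$.

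1. For a function $\varphi$ on $\mathbb R^2$, write
$$T_e(\varphi)=\frac1n\sum_{i=1}^n\varphi\big(\mathcal R(\hat x_{a|D})_i,\mathcal R(\hat x_{b|D})_i\big).$$
Compute $\tilde\theta_e\in\arg\min_{\eta\in\Theta}|T_e(f)-\mu(\eta)|$.
2. Define $\hat B_e$ as $B_e$, using the estimates from the earlier trees. Compute
$$\hat\theta_e\in\arg\min_{\eta\in\Theta}\Big\{\tfrac12|\eta-\tilde\theta_e|^2+p(\lambda_e,|\eta|)\Big\},\qquad\lambda_e=\lambda\exp(L\hat B_e).\tag{2.2}$$
3. Apply (2.1) to $\hat\theta_e,\hat x_{a|D},\hat x_{b|D}$, and truncate the results to $[-t,t]$. This gives $\hat x_{a|D\cup b}$ and $\hat x_{b|D\cup a}$.

Minimizers are chosen by a fixed measurable rule. The cost is $O(d^2n\ln n)$ operations and $O(d^2)$ minimizations in fixed dimension.

## 3 Asymptotic properties

Write $\langle x\rangle=1+|x|$ and $N=\langle x\rangle+\langle y\rangle$. Gradients are taken in $(x,y)$, and $K\ge1$ is a constant.

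**Assumption 1.** The maps $H_\eta$ are $C^1$. The following holds for all $\eta,\eta'\in\Theta$, and likewise for $H^*$.

(i) $|\nabla(\Lambda\circ H_\eta)|\le K$. If $(x,y)$ has logistic margins and copula $C_\eta$, then $\mathbb E[\langle x\rangle^4\mid y]\le K\langle y\rangle^4$.

(ii) For all $x,y,x',y'$,
$$|H_\eta(x',y')-H_\eta(x,y)|\le|x'-x|+K|\eta|\Big\{\Big(1+\frac{\langle y\rangle}{\langle x\rangle}\Big)|x'-x|+\langle x\rangle|y'-y|\Big\}.$$

(iii) $|\nabla(H_\eta-H_0)|\le K|\eta|N^K$. There is a $C^1$ map $G:\mathbb R^2\to\mathbb R^q$ with $|G|+|\nabla G|\le KN^K$ and $\int G(x,y)\,d\Lambda(y)=0$, such that
$$|H_{\eta'}-H_\eta-(\eta'-\eta)^\top G|\le K(|\eta|+|\eta'|)\,|\eta'-\eta|\,N^K.$$

**Assumption 2.** $|\eta'-\eta|\le K|\mu(\eta')-\mu(\eta)|$ for all $\eta,\eta'\in\Theta$.

**Assumption 3.** The map $p(\lambda,\cdot)$ is nondecreasing, $\lambda$-Lipschitz and zero at zero. Moreover, $p(\lambda,x)\ge\lambda x/2$ for $x\le\lambda$.

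None of these conditions involves $d$ or the vine. Assumption 1 allows unbounded densities and tail dependence. Assumption 2 says that the chosen moments identify the pair copula. Assumption 3 holds for the LASSO, the SCAD penalty (Fan and Li, 2001), and the MCP (Zhang, 2010) with parameter at least one.

Put $\kappa=4K+9$. We require
$$Lr_n\le\lambda\le(3Lt^\kappa)^{-2}.\tag{3.1}$$
For fixed $L$, the choice $\lambda=Lr_n$ satisfies (3.1) for large $n$ whenever $\ln d\le n^c$ with $c<1/(4\kappa+1)$.

**Theorem 3.1.** *Under Assumptions 1–3, there are constants $L_0$ and $M$, depending only on $(K,\Theta,f_0)$, with the following property. Let $L\ge L_0$ and assume (3.1). For every regular vine, every $\theta\in\Theta^E$ and all continuous margins, with probability at least $1-M/n^2$,*
$$|\hat\theta_e-\theta_e|\le M\lambda\exp(4LB_e)\qquad\text{for all }e\in E.$$

Three facts drive the proof. Since we take ranks again at each edge, $T_e$ depends on earlier errors only through their mean square. Next, parameter errors accumulate along a chain in squares rather than in absolute values. The remaining danger is that false selections feed on one another through arbitrarily many trees. The rule (2.2) prevents this, because each selection raises the penalty faster than it can raise the error.

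The first fact has asymptotic precedents for conditional copulas and for vines of fixed dimension (Hobæk Haff and Segers, 2015; Gijbels, Omelka and Veraverbeke, 2015; Portier and Segers, 2018). Our finite sample version avoids sample splitting by conditioning on whole columns of the data, a device used by Shah and Peters (2020).

We turn to the oracle property. Let $\mathcal A=\{e:\theta_e\ne0\}$ and $\hat{\mathcal A}=\{e:\hat\theta_e\ne0\}$. Let $s\ge1$ bound the number of edges of $\mathcal A$ on any one chain.

Let $T_e^\circ(\varphi)$ be $T_e(\varphi)$ computed from the true $x_{a|D}$ and $x_{b|D}$. It is an ordinary bivariate rank statistic of an i.i.d. sample from $C_{\theta_e}$. For $(x,y)$ distributed as $(x_{a|D},x_{b|D})$, put
$$\Gamma_1(z)=\int_0^z\mathbb E[\partial_1\varphi(x,y)\mid x=w]\,dw,\qquad\Gamma_2(z)=\int_0^z\mathbb E[\partial_2\varphi(x,y)\mid y=w]\,dw.$$
Let $\psi_{e,i}(\varphi)$ be $\varphi(x,y)-\Gamma_1(x)-\Gamma_2(y)$, centered and evaluated at observation $i$. This is the usual influence function of a rank statistic.

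**Theorem 3.2.** *Under the conditions of Theorem 3.1, fix $L$ and let $n\to\infty$, where $d$, the vine and $\theta$ may depend on $n$. Assume that*
$$R_n:=e^{5LB}s\,t^\kappa\lambda^2=o(\lambda).$$

(i) *Support recovery. With probability tending to one, $\hat{\mathcal A}\subset\mathcal A$ and $\max_e|\tilde\theta_e-\theta_e|\le\lambda/4$. Moreover, $\mathbb P(\hat{\mathcal A}=\mathcal A)\to1$ if*
$$\min_{e\in\mathcal A}|\theta_e|\big/(\lambda e^{2LB})\to\infty.\tag{3.2}$$

(ii) *Oracle equivalence. Let $\varphi_e$ be deterministic $C^2$ functions with $|\varphi_e|+|\nabla\varphi_e|+|\nabla^2\varphi_e|\le K'N^{K'}$ for a constant $K'$. Then*
$$\max_e|T_e(\varphi_e)-T_e^\circ(\varphi_e)|=O_P(t^{K'+1}R_n).$$

(iii) *Asymptotic normality. Use SCAD or MCP, and assume (3.2). Suppose that, within distance $\lambda$ of each non-zero $\theta_e$, the set $\Theta$ coincides with a coordinate subspace on which $\mu$ has uniformly bounded first and second derivatives. Take coordinates in that subspace, and set $J_e=(\dot\mu^\top\dot\mu)^{-1}\dot\mu^\top$, where $\dot\mu$ is the Jacobian at $\theta_e$. Then*
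$$\max_{e\in\mathcal A}\Big|\hat\theta_e-\theta_e-\frac1n\sum_{i=1}^nJ_e\psi_{e,i}(f)\Big|=O_P(R_n).$$
*Let $W$ be centered Gaussian with the covariance of $(J_e\psi_{e,1}(f))_{e\in\mathcal A}$. If its variances are bounded away from zero and $\sqrt{nt}\,R_n\to0$, then*
$$\sup_{\text{rectangles }I}\big|\mathbb P\big(\sqrt n(\hat\theta-\theta)_{\mathcal A}\in I\big)-\mathbb P(W\in I)\big|\to0.$$

With $\lambda=Lr_n$, both conditions on $R_n$ follow from $e^{5LB}s\,t^{\kappa+2}=o(\sqrt n)$. The total number of non-zero parameters may then be of order $sd$, far above $n$. Part (ii) covers unbounded scores, such as normal scores.

The limiting variance of $\hat\theta_e$ depends on $\theta_e$ alone, whatever the depth of $e$. Under sparsity, $B$ thus affects only the sample size at which the oracle behaviour begins. We now show that this sample size must be exponential in $B$.

Say that accuracy $\varepsilon$ is *unattainable* on a set of parameters if, for every estimator $\check\theta$, rank-based or not, there are a parameter in the set and continuous margins for which
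$$\mathbb P\big(\max_e|\check\theta_e-\theta_e|\ge\varepsilon\big)\ge1/4.$$

**Theorem 3.3.** *Fix any regular vine and any $k<d$. Put $\bar n=n(k+1)$.*

(i) *Let $\eta\in\Theta$ satisfy, for some $c>0$,*
$$|C_\eta(u,1/2)-u/2|\ge c\,u(1-u),\qquad0<u<1.\tag{3.3}$$
*If $k\ge1+20c^{-2}\ln\bar n$, then accuracy $|\eta|/2$ is unattainable on the parameters that take values in $\{0,\eta\}$ on one chain of length $k$ and vanish elsewhere.*

(ii) *Consider Gaussian pair copulas, parameterized by their correlations. Let $1/2\ge a_1\ge\dots\ge a_k>0$ satisfy $\sum_ja_j\ge50\ln\bar n$. Then accuracy $a_k/8$ is unattainable on the parameters that satisfy $|\theta_e|\le a_j$ on $E_j$ for $j\le k$ and vanish beyond tree $k$.*

Part (i) shows that $e^{\Omega(B)}$ observations are necessary. Part (ii) shows that the $\ell_1$ norm in $B$ cannot be replaced by an $\ell_\gamma$ norm with $\gamma>1$. Indeed, take all $a_j$ equal to $a\asymp(\ln n)^{-1/(\gamma-1)}$, with $k=\lceil60a^{-1}\ln n\rceil$. The $\ell_\gamma$ norms of the chains stay bounded, yet no estimator converges faster than logarithmically.

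The role of the $\ell_1$ norm parallels Baxter's (1961) theorem, which links summable partial autocorrelations to a well-conditioned spectral density.

## 4 Conditional copula models

The upper bounds extend to margins that depend on covariates. Suppose that we observe i.i.d. copies of $(X,Z)$, where $Z$ has any dimension.

**Assumption 4.** The conditional margins $F_j(\cdot\mid Z)$ are continuous. The conditional copula of $X$ given $Z$ is the vine of Section 2, with $\theta$ not depending on $Z$.

Now put $x_j=\Lambda^{-1}(F_j(X_j\mid Z))$ and continue by (2.1). Start the algorithm from any vectors $\hat x_j\in[-t,t]^n$, where $\hat x_j$ is computed from column $j$ and the covariates only.

**Theorem 4.1.** *Suppose that Assumptions 1–4 and (3.1) hold with $L\ge L_0$. Let $\Delta_n$ be deterministic, with $\lambda\ge L(r_n+\Delta_n)$ and*
$$\mathbb P\Big(\max_j\frac1n\sum_{i=1}^n\langle x_{j,i}\rangle^2(\hat x_{j,i}-x_{j,i})^2\le\Delta_n\Big)\to1.$$
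*Then the bound of Theorem 3.1 holds with probability tending to one, and Theorem 3.2 holds with $R_n=e^{5LB}(s\,t^\kappa\lambda^2+\Delta_n)$.*

For bounded $B$, a root mean square error $o((nt)^{-1/4})$ in the margins is therefore small enough for the oracle property. The margins may be fitted on the same sample by any method, with no entropy condition.

## 5 Applications

### 5.1 The classical families

Consider the following one-parameter families, in their usual parameterizations:

- Gaussian, with $|\rho|\le\rho_1$, where $1/2\le\rho_1<1$;
- Frank, with $|\vartheta|\le\vartheta_1$;
- Clayton, with $0\le\vartheta\le\vartheta_1$, and its three reflections;
- Gumbel, with $1<\vartheta_0\le\vartheta\le\vartheta_1$, and its three reflections;
- Student, with fixed degrees of freedom and $0<\rho_0\le\rho\le\rho_1$, and its reflection with negative correlation.

Take any of these families, and put the parameter interval of each on its own coordinate axis. Let $\Theta$ be the union of these intervals and $\{0\}$. Then $\theta_e$ encodes both the family at $e$ and its parameter.

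**Proposition 5.1.** *This model satisfies Assumption 1. It satisfies Assumption 2 with $f_0=(u^jv^l)_{1\le j,l\le m}$, for some finite $m$. Every $\eta\ne0$ satisfies (3.3).*

Under the conditions of Theorem 3.2 and (3.2), the proof gives $|\hat\theta_e-\theta_e|<|\theta_e|$ on $\mathcal A$. Hence $\hat\theta_e$ lies on the correct axis, and all the families are selected correctly with probability tending to one.

### 5.2 Minimax rates

We call $\varepsilon_n$ the minimax rate if some estimator has maximal error $O_P(\varepsilon_n)$, uniformly over the class and the margins, while a fixed positive multiple of $\varepsilon_n$ is unattainable for large $n$.

**Corollary 5.2.** *Take a model of Section 5.1 that includes the Gaussian family, on any regular vine. Let $n\le d\le\exp(n^c)$ with $c<1/(4\kappa+1)$. On the class $\{|\theta_e|\le k^{-\beta}/2\text{ for all }k\text{ and }e\in E_k\}$, the minimax rate with unknown margins is*
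$$\sqrt{\ln d/n}\quad\text{if }\beta>1,\qquad\qquad(\ln n)^{-\beta/(1-\beta)}\quad\text{if }0\le\beta<1.$$
*If the margins are known and all pair copulas are Gaussian, the minimax rate is $\sqrt{\ln d/n}$ for every $\beta\ge1/2$.*

## 6 Conclusion

The $\ell_1$ norm along chains determines when a semi-parametric vine can be estimated in high dimension. If it is bounded, the parametric uniform rate is attainable at any depth. If it may exceed a large multiple of $\ln n$, uniform consistency is impossible.

We have not matched the constants in the two exponents, nor found the rate at $\beta=1$ in Corollary 5.2. The constant $L_0$ is not calibrated for practical use. Our assumptions exclude Gumbel copulas close to independence, where the Fisher information diverges. Unknown vine structures, dependent observations and pair copulas that vary with covariates also remain to be treated.

## Appendix A Rank statistics and the propagation of errors

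In Appendices A and B, (3.1) is in force, and the constants in $\lesssim$ and $O(\cdot)$ depend only on $(K,\Theta,f_0)$. For $w\in\mathbb R^n$, put $\|w\|^2=n^{-1}\sum_iw_i^2$. Operations on vectors are coordinatewise.

Let $\mathcal F_I$ be generated by the columns of the data with index in $I$. By induction on the trees, $\hat x_{a|D}$ is $\mathcal F_{D\cup a}$-measurable.

For $e=(a,b\mid D)$, write $x=x_{a|D}$ and $y=x_{b|D}$, with estimates $\hat x,\hat y$. Given $\mathcal F_{D\cup a}$, the $y_i$ are independent, with distribution functions $\Lambda(H^*_{\theta_e}(\cdot,x_i))$. The symmetric statement also holds. Define
$$S_e=\max\big\{\|\langle x\rangle(\hat x-x)\|^2,\ \|\langle y\rangle(\hat y-y)\|^2\big\}+t^\kappa/n.$$
Let $S_e^+$ be the same quantity for the two outputs of $e$ in (2.1).

We use Hoeffding's inequality in the following form. Suppose that $w$ is $\mathcal F$-measurable and that the $\xi_i$ are conditionally independent given $\mathcal F$, with $|\xi_i|\le b$. Then, outside an event of probability $2e^{-t}$,
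$$\Big|\frac1n\sum_iw_i\big(\xi_i-\mathbb E[\xi_i\mid\mathcal F]\big)\Big|\le\sqrt2\,b\,r_n\|w\|.\tag{A.1}$$
We discard $O(nd^2)$ events, each of probability $O(e^{-t})$. Each lemma below therefore holds for all edges simultaneously, with probability $1-O(n^{-2})$.

**Lemma A.1.** *Every true vector $x$ in (2.1) lies in $[-t,t]^n$ and satisfies $\|\mathcal R(x)-x\|^2\lesssim t^3/n$.*

*Proof.* The first claim follows from the logistic tails.

For uniform order statistics, $-\ln U_{(i)}$ has the law of $\sum_{j=i}^n\epsilon_j/j$, with independent standard exponentials $\epsilon_j$. Its mean is within $1/i$ of $\ln((n+1)/i)$. By Bernstein's inequality, it deviates from its mean by $O(\sqrt{t/i}+t/i)$, outside probability $2e^{-t}$. The same argument applies to $1-U_{(i)}$. Summing the squares gives $O(t^2\ln n)$. ∎

In particular, $S_e\lesssim t^\kappa/n$ for $e\in E_1$. For $\varphi\in C^2(\mathbb R^2)$, put
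$$[\varphi]=\sup\big(|\nabla\varphi|+|\nabla^2\varphi|\big)+\sup_x\int|\partial_{12}\varphi|\,dy+\sup_y\int|\partial_{12}\varphi|\,dx.$$

**Lemma A.2.** *For each edge, let $\varphi$ be a deterministic function with $[\varphi]<\infty$. Then both $T_e(\varphi)$ and $T_e^\circ(\varphi)$ equal*
$$\mathbb E\varphi(x_1,y_1)+\frac1n\sum_i\psi_{e,i}(\varphi)+O([\varphi]S_e).$$

*Proof.* Assume $[\varphi]=1$, and put $\tilde x=\mathcal R(\hat x)$, $\tilde y=\mathcal R(\hat y)$. Among the permutations of $\mathcal R(x)$, the vector $\tilde x$ is closest to $\hat x$, by the rearrangement inequality. Hence
$$\|\tilde x-x\|\le2\|\hat x-x\|+\|\mathcal R(x)-x\|\lesssim\sqrt{S_e},$$
and likewise for $y$. Taylor's formula gives
$$T_e(\varphi)=\frac1n\sum_i\big\{\varphi(x_i,y_i)+\partial_1\varphi(x_i,y_i)(\tilde x_i-x_i)+\partial_2\varphi(x_i,y_i)(\tilde y_i-y_i)\big\}+O(S_e).$$

The vector $\tilde x-x$ is $\mathcal F_{D\cup a}$-measurable. By (A.1), replacing $\partial_1\varphi(x_i,y_i)$ by its conditional mean $\Gamma_1'(x_i)$ costs $O(r_n\sqrt{S_e})=O(S_e)$.

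By Assumption 1(i), the conditional distribution function of $y$ given $x$ is $K$-Lipschitz in $x$. An integration by parts in $y$ then shows that $\Gamma_1'$ is $(1+K)$-Lipschitz. Thus
$$\Gamma_1'(x_i)(\tilde x_i-x_i)=\Gamma_1(\tilde x_i)-\Gamma_1(x_i)+O\big((\tilde x_i-x_i)^2\big).$$

The average of the $\Gamma_1(\tilde x_i)$ is deterministic. Since $\Gamma_1$ is 1-Lipschitz, this average differs from $\mathbb E\Gamma_1(x_1)$ by at most
$$\sum_{i=1}^n\int_{(i-1)/n}^{i/n}\Big|\Lambda^{-1}(u)-\Lambda^{-1}\Big(\frac i{n+1}\Big)\Big|\,du\lesssim\frac{\ln n}n.$$
The term in $y$ is treated in the same way. For $T_e^\circ$, repeat the proof with $\hat x=x$ and $\hat y=y$. ∎

Put $\sigma_e=|\theta_e|+|\hat\theta_e|$ and $\delta_e=|\hat\theta_e-\theta_e|$. Note that $\delta_e\le\sigma_e\lesssim1$.

**Lemma A.3.** *We have $S_e^+-S_e\lesssim\sigma_eS_e+\delta_e^2+t^\kappa\sigma_e\delta_e^2$.*

*Proof.* We drop the index $e$. By symmetry, it suffices to treat the output $z=H_\theta(x,y)$. Set
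$$\alpha=\langle x\rangle(\hat x-x),\qquad\beta=\langle y\rangle(\hat y-y),\qquad\Delta=\max(\|\alpha\|^2,\|\beta\|^2),$$
$$A=H_{\hat\theta}(\hat x,\hat y)-H_{\hat\theta}(x,y),\qquad A'=H_{\hat\theta}(x,y)-H_\theta(x,y).$$
Since $z\in[-t,t]^n$, truncation can only reduce the error. So we must bound $\|\langle z\rangle(A+A')\|^2$.

When applying (A.1), we multiply $\xi_i$ by the indicator that the true inputs and outputs in row $i$ lie in $[-t,t]$. This changes nothing on the event of Lemma A.1. None of these applications involves $\hat\theta$, so its dependence on the data is harmless.

*Inherited error.* Put $v=1+\langle y\rangle/\langle x\rangle$ and $w=\langle z\rangle\langle x\rangle/\langle y\rangle$. Assumption 1(iii) gives $|H_\theta(0,0)|\lesssim\sigma$. Assumption 1(ii) with base point $(0,0)$ then gives $\langle z\rangle\le\langle x\rangle(1+O(\sigma v))$. Applying it again with base point $(x,y)$, we obtain
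$$\langle z\rangle|A|\le|\alpha|+O(\sigma)\big(v^2|\alpha|+w|\beta|\big).$$

By Assumption 1(i), $\mathbb E[v_i^4\mid\mathcal F_{D\cup a}]\lesssim1$. The variable $z_i$ is logistic and independent of $\mathcal F_{D\cup b}$, so Cauchy–Schwarz also gives $\mathbb E[w_i^2\mid\mathcal F_{D\cup b}]\lesssim1$. Moreover, $v_i^4+w_i^2\lesssim t^4$ and $|\alpha_i|+|\beta_i|\lesssim t^2$. Apply (A.1) with weights $\alpha^2$, and then with weights $\beta^2$:
$$\|v^2\alpha\|^2+\|w\beta\|^2\lesssim\Delta+t^6r_n\sqrt\Delta\lesssim S.$$
Therefore
$$\|\langle z\rangle A\|^2\le\Delta+O(\sigma S).\tag{A.2}$$

*New error.* By Assumption 1(iii), $\langle z\rangle|A'|\lesssim\delta N^{K+1}$. The average of $N_i^{2K+2}$ is $O(1+t^{2K+2}r_n)=O(1)$, by (A.1) and (3.1). Hence
$$\|\langle z\rangle A'\|^2\lesssim\delta^2.\tag{A.3}$$

*Cross term.* Let $z^*=H_\theta^*(y,x)$. Assumption 1(iii) gives
$$z=x+O(\sigma t^K),\qquad z^*=y+O(\sigma t^K),$$
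$$A=\hat x-x+O\big(\sigma t^K(|\alpha|+|\beta|)\big),\qquad A'=(\hat\theta-\theta)^\top G(x,z^*)+O(\sigma\delta t^{2K}).$$
Consequently,
$$\langle z\rangle^2AA'=\langle x\rangle\alpha\,(\hat\theta-\theta)^\top G(x,z^*)+O\big(\sigma\delta t^{2K+2}(|\alpha|+|\beta|)\big).$$

Given $\mathcal F_{D\cup a}$, the $z_i^*$ are i.i.d. logistic. So $G(x_i,z_i^*)$ is conditionally centered, and its truncated version has conditional mean $O(t^Ke^{-t})$. Applying (A.1) to each coordinate of $G$, we get
$$\Big|\frac1n\sum_i\langle z_i\rangle^2A_iA_i'\Big|\lesssim t^{2K+2}\delta(\sigma+r_n)\sqrt\Delta\le\sigma\,t^{2K+2}(\delta+r_n)\sqrt\Delta\lesssim\sigma(S+t^\kappa\delta^2).$$
Together with (A.2) and (A.3), this proves the lemma. ∎

## Appendix B Proofs of the upper bounds

Assumption 3 implies
$$|\hat\theta_e|\le|\tilde\theta_e|,\qquad|\hat\theta_e-\tilde\theta_e|\le2\lambda_e,\qquad\hat\theta_e=0\ \text{ if }|\tilde\theta_e|\le\lambda_e/2.\tag{B.1}$$
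The first two properties follow by comparing the criterion (2.2) at $\hat\theta_e$ and at $\tilde\theta_e$. Comparison with $0$ gives $\frac12|\hat\theta_e|^2+p(\lambda_e,|\hat\theta_e|)\le|\hat\theta_e||\tilde\theta_e|$, which proves the third.

For $\varphi=f$, the functions $\Gamma_1,\Gamma_2$ are bounded, because $|\partial_1f|\lesssim\Lambda'(x)$ and $|\partial_2f|\lesssim\Lambda'(y)$. Thus $|\psi_{e,i}(f)|\lesssim1$. Lemma A.2 and (A.1) give
$$|T_e(f)-\mu(\theta_e)|\lesssim r_n+S_e.$$
By Assumption 2, $|\tilde\theta_e-\theta_e|\le2K|T_e(f)-\mu(\theta_e)|$.

So there is $M_1\ge1$, independent of $L$, such that with probability $1-O(n^{-2})$, for all $e$,
$$|\tilde\theta_e-\theta_e|\le Q_e/8,\qquad\text{where }Q_e:=8M_1(r_n+S_e),\tag{B.2}$$
$$S_e^+\le S_e+M_1\big(\sigma_eS_e+\delta_e^2+t^\kappa\sigma_e\delta_e^2\big),\tag{B.3}$$
and $S_e\le M_1t^\kappa/n\le M_1r_n$ on $E_1$. We work on this event and take $L_0=100M_1^2$.

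We will use the implication
$$Q_e\le2\lambda_e\quad\Longrightarrow\quad|\hat\theta_e|\le2|\theta_e|.\tag{B.4}$$
Indeed, if $\hat\theta_e\ne0$, then $|\tilde\theta_e|>\lambda_e/2\ge2|\tilde\theta_e-\theta_e|$. Hence $|\hat\theta_e|\le|\tilde\theta_e|\le2|\theta_e|$.

### B.1 Proof of Theorem 3.1

Put $Q_e^+=8M_1(r_n+S_e^+)$ and $\lambda_e^+=\lambda_ee^{L|\hat\theta_e|}$. We control the potentials
$$\Psi_e=\max\{Q_e^2/\lambda_e,\ \lambda_e\},\qquad\Psi_e^+=\max\{(Q_e^+)^2/\lambda_e^+,\ \lambda_e^+\}.$$

On $E_1$, we have $Q_e\le16M_1^2r_n\le\lambda$, so $\Psi_e=\lambda$. For any other edge, taking maxima over its children $e'$, we have $Q_e\le\max Q_{e'}^+$ and $\lambda_e=\max\lambda_{e'}^+$. Therefore
$$\Psi_e\le\max_{e'}\Psi_{e'}^+.\tag{B.5}$$

We claim that
$$\Psi_e\le\sqrt\lambda\quad\Longrightarrow\quad\Psi_e^+\le\Psi_e\,e^{2L|\theta_e|}.\tag{B.6}$$
Let $P=\max(Q_e,\lambda_e)$, so that $\Psi_e=P^2/\lambda_e\ge P$. By (B.1) and (B.2), $\delta_e\le3P$. By (3.1), $t^\kappa\delta_e\le1$ and $LQ_e\le1$. Since $\delta_e\le\sigma_e$, (B.3) yields
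$$Q_e^+\le Q_e+M_1\sigma_eQ_e+16M_1^2\sigma_e\delta_e\le P(1+49M_1^2\sigma_e)\le Pe^{L\sigma_e/2}.$$
After squaring and dividing by $\lambda_e^+$, the estimated parameter cancels:
$$(Q_e^+)^2/\lambda_e^+\le\Psi_e\,e^{L|\theta_e|}.$$

It remains to bound $\lambda_e^+$. If $Q_e\le2\lambda_e$, then (B.4) gives $\lambda_e^+\le\Psi_ee^{2L|\theta_e|}$. If $Q_e>2\lambda_e$, then $\Psi_e>4\lambda_e$. As $|\hat\theta_e|\le|\theta_e|+Q_e/8$, we then have
$$\lambda_e^+\le\lambda_e\,e^{1/8}e^{L|\theta_e|}\le\Psi_e\,e^{L|\theta_e|}.$$
This proves (B.6).

The quantity $B_e$ is nondecreasing along chains. By (B.5), (B.6) and induction, $\Psi_e\le\lambda e^{2LB_e}$ for every edge with $\lambda e^{2LB_e}\le\sqrt\lambda$. For these edges, $\delta_e\le3\lambda e^{2LB_e}$. For all other edges, $\lambda e^{4LB_e}>1$, and the asserted bound holds once $M\ge\operatorname{diam}\Theta$. ∎

### B.2 Proof of Theorem 3.2

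We show by induction on the trees that, for large $n$,
$$S_e\lesssim R_n\quad\text{and}\quad Q_e\le2\lambda.\tag{B.7}$$
This holds on $E_1$. Suppose that $Q_{e'}\le2\lambda$ in all trees before that of $e$. In those trees, (B.1), (B.2) and (B.4) give
$$\sigma_{e'}\le3|\theta_{e'}|,\qquad\lambda_{e'}\le\lambda e^{2LB},\qquad\delta_{e'}\le3\lambda e^{2LB}\,\mathbf 1\{e'\in\mathcal A\}.\tag{B.8}$$
Descend from $e$, each time to the child with the larger $S^+$. Iterating (B.3) along this chain gives
$$S_e\lesssim e^{3M_1B}\big(t^\kappa/n+s\,t^\kappa\lambda^2e^{4LB}\big)\lesssim R_n,$$
with constants independent of the tree. Since $R_n=o(\lambda)$, we get $Q_e\le2\lambda$. So (B.7) and (B.8) hold for all edges.

(i) This follows from (B.2), (B.7) and (B.8).

(ii) Multiply $\varphi_e$ by a smooth cutoff equal to one on $[-t,t]^2$ and zero outside $[-t-1,t+1]^2$. Neither statistic changes, because $|\mathcal R(w)_i|\le\ln n$. The new function satisfies $[\varphi_e]=O(t^{K'+1})$, with a constant depending on $K'$. Apply Lemma A.2 and (B.7).

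(iii) SCAD and MCP are constant beyond a fixed multiple of $\lambda_e$. By (3.2), (B.2) and (B.8), both $|\tilde\theta_e|$ and $|\hat\theta_e|$ exceed that level for $e\in\mathcal A$. Hence $\hat\theta_e=\tilde\theta_e$ there.

Put $h=T_e(f)-\mu(\theta_e)$, so that $|\tilde\theta_e-\theta_e|\lesssim|h|\lesssim\lambda$. Since $|\tilde\theta_e-\theta_e|\le\lambda/4$, the first-order condition holds:
$$\dot\mu(\tilde\theta_e)^\top\{h+\mu(\theta_e)-\mu(\tilde\theta_e)\}=0.$$
The singular values of $\dot\mu$ are at least $1/K$ by Assumption 2. Therefore $\tilde\theta_e-\theta_e=J_eh+O(\lambda^2)$, where the constant also depends on the bounds on the derivatives of $\mu$. Lemma A.2 gives the stated expansion.

Finally, we use Proposition 2.1 and Lemma A.1 of Chernozhukov, Chetverikov and Kato (2017). They apply to normalized sums of i.i.d. centered vectors in $\mathbb R^\ell$, with uniformly bounded coordinates whose variances are bounded away from zero. The Gaussian approximation over rectangles has error $O((\ln^7(\ell n)/n)^{1/6})$. Moving the faces of a rectangle by $\varepsilon$ changes its Gaussian probability by $O(\varepsilon\sqrt{\ln(2\ell)})$. Here $\ln(\ell n)\lesssim t$, $t^7/n\to0$ by (3.1), and $\sqrt nR_n=o(t^{-1/2})$. The result follows. ∎

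### B.3 Proof of Theorem 4.1

Add the covariates to every $\mathcal F_I$. By Assumption 4, the true vectors $x_j$ are jointly independent of the covariates. So the measurability and conditional independence properties of Appendix A still hold, and so do its three lemmas.

On $E_1$, we now have $S_e\le\Delta_n+t^\kappa/n$, and thus $Q_e\le16M_1(r_n+\Delta_n)\le\lambda$. Sections B.1 and B.2 apply with this initial value. ∎

## Appendix C Proofs of the lower bounds and minimax rates

Our first lemma shows that unknown margins can imitate additive noise.

**Lemma C.1.** *Let $U,U'$ be random vectors in $[0,1]^m$ with uniform margins and $\max_j\mathbb E|U_j-U_j'|\le\varepsilon$. There is a prior on continuous margins under which the laws of $n$ observations from their two copulas are within total variation distance $8n^2m\sqrt\varepsilon$.*

*Proof.* Put $h=\sqrt\varepsilon$, and let $\xi_0,\xi_1,\dots$ be i.i.d. uniform on $[0,1]$. Let $\omega$ be the piecewise linear function with $\omega(lh)=\xi_0+\dots+\xi_l$. Define
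$$g(u)=u+\tfrac h2\operatorname{dist}(\omega(u),\mathbb Z).$$
This map is continuous, with slope at least $1/2$.

Suppose that $u_1<\dots<u_n$ have gaps at least $2h$. Then each $\omega(u_i)$ contains, with coefficient one, a variable $\xi_l$ on which the earlier values do not depend. So the $\omega(u_i)$ are i.i.d. uniform modulo one. Hence the $g(u_i)-u_i$ are i.i.d. uniform on $[0,h/4]$.

The prior transforms each coordinate by an independent copy of $g$. The probability that some column has a gap smaller than $2h$ is at most $2n^2mh$. Under either copula, the law of the data is therefore within $2n^2mh$ of the law of the copula sample plus i.i.d. noise, uniform on $[0,h/4]$.

By the given coupling, the two noisy samples are within $4nm\varepsilon/h$ of each other. Add the three distances. ∎

Suppose that this distance is at most $1/8$ for two parameters that differ by at least $2\varepsilon'$ at some edge. The two error probabilities of any test then sum to at least $7/8$, so accuracy $\varepsilon'$ is unattainable.

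Below we fix $e\in E_k$ and set all parameters outside the sub-vine generated by $e$ to zero. The remaining variables are then independent of each other and of the $k+1$ variables of $e$, and can be ignored.

### C.1 Proof of Theorem 3.3(i)

Let $a$ be a conditioned variable of $e$. Descending through the children that contain $a$ gives a chain
$$e_j=(a,b_j\mid b_1,\dots,b_{j-1}),\qquad j=1,\dots,k.$$
Put $\eta$ on $e_1,\dots,e_{k-1}$, put either $0$ or $\eta$ on $e_k$, and put $0$ elsewhere.

Let $U$ follow the resulting copula, and write $Y_j=U_{b_j}$. Under both parameters, $Y_1,\dots,Y_k$ are i.i.d. uniform, and $(U_a,Y_1,\dots,Y_{k-1})$ has the same law. The conditional distribution functions $\pi_j(u)=\mathbb P(U_a\le u\mid Y_1,\dots,Y_j)$ satisfy
$$\pi_0(u)=u,\qquad\pi_j(u)=h(\pi_{j-1}(u),Y_j)\quad(j<k),\qquad h=\partial_2C_\eta.$$
This is the posterior matching recursion of Shayevitz and Feder (2011). We show directly that it concentrates.

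By (3.3), the densities $h(u,\cdot)/u$ and $(1-h(u,\cdot))/(1-u)$ give masses to $[0,1/2]$ that differ by at least $c$. Their Hellinger affinity is therefore at most $\gamma=\sqrt{1-c^2}$. That is,
$$\int_0^1\sqrt{h(u,v)(1-h(u,v))}\,dv\le\gamma\sqrt{u(1-u)}.$$
Let $V$ be a median of $\pi_{k-1}$. Iterating the last inequality gives
$$\mathbb E|U_a-V|=\int_0^1\mathbb E\min\{\pi_{k-1}(u),1-\pi_{k-1}(u)\}\,du\le\gamma^{k-1}/2.$$

Couple the two models with the same $Y_1,\dots,Y_k$. Then $\mathbb E|U_a-U_a'|\le\gamma^{k-1}\le\bar n^{-10}$. Lemma C.1 gives a distance of at most $8\bar n^{-3}\le1/8$. ∎

### C.2 Proof of Theorem 3.3(ii)

The partial correlations on a regular vine range freely over $(-1,1)$ and parameterize the positive definite correlation matrices (Bedford and Cooke, 2002). Let $\Sigma_0$ be the matrix of order $k+1$ whose partial correlations in tree $j$ of the sub-vine all equal $-a_j/2$. Set
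$$\Sigma_\tau=(1-\tau)\Sigma_0+\tau I,\qquad0\le\tau\le1.$$
The partial correlations are continuous in $\tau$ and vanish at $\tau=1$. Let $\tau$ be the first value at which one of them, in some tree $j$, has moved by $a_j/4$.

At this value, all partial correlations in tree $j$ lie in $[-3a_j/4,-a_j/4]$, for every $j$. Both matrices thus belong to the class, and their parameters differ by at least $a_k/4$ at some edge.

We now show that $\tau$ is very small. Under $\Sigma_\tau$, the standardized regression residuals satisfy
$$\zeta_{a|D\cup b}=\frac{\zeta_{a|D}-\rho\,\zeta_{b|D}}{\sqrt{1-\rho^2}},$$
where $\rho$ is the partial correlation at $(a,b\mid D)$. Each residual is a linear combination of the Gaussian variables. Since $\rho\le-a_j/4$ in tree $j$, induction shows that the coefficient vector $v$ of a residual after tree $k$ satisfies
$$\sum_lv_l\ge\prod_{j\le k}(1+a_j/4)\ge\exp\Big(\frac15\sum_ja_j\Big)\ge\bar n^{10}.$$
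This residual has variance one. Hence
$$1=v^\top\Sigma_\tau v\ge\tau|v|^2\ge\tau\,\bar n^{20}/(k+1).$$

Couple $Z\sim\mathcal N(0,\Sigma_0)$ with $Z'=\sqrt{1-\tau}\,Z+\sqrt\tau\,\xi$, where $\xi$ is an independent standard Gaussian vector. With $\Phi$ the normal distribution function, $\mathbb E|\Phi(Z_j)-\Phi(Z_j')|\le\sqrt\tau$. Lemma C.1 gives a distance of at most
$$8n^2(k+1)\tau^{1/4}\le8\bar n^{-3}\le1/8.\qquad∎$$

### C.3 Proof of Corollary 5.2

Take $L=L_0$ and $\lambda=Lr_n$. Here $r_n\asymp\sqrt{\ln d/n}=O(n^{-1/4})$.

The rate $\sqrt{\ln d/n}$ is always a lower bound, even with known margins. Give a single edge of $E_1$ the correlation $c'\sqrt{\ln d/n}$, and set all other parameters to zero. Each of these $d-1$ sample laws has Kullback–Leibler divergence at most $c'^2\ln d$ from independence. Fano's inequality applies for small $c'$.

If $\beta>1$, then $B$ is bounded, and Theorem 3.1 gives the matching upper bound.

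If $\beta<1$, then $B_e\le k^{1-\beta}/(1-\beta)$ in the first $k$ trees. Use $\hat\theta$ up to tree
$$k=\big\lfloor\{(1-\beta)\ln n/(32L)\}^{1/(1-\beta)}\big\rfloor,$$
and use zero afterwards. The error is $O_P(n^{-1/8}+k^{-\beta})$. For the lower bound, apply Theorem 3.3(ii) with $a_j=j^{-\beta}/2$ and with $k$ a large multiple of $(\ln n)^{1/(1-\beta)}$.

With known margins and Gaussian pair copulas, we observe centered Gaussian vectors. A sample partial correlation in tree $k$ has the law of a sample correlation based on $n-k+1$ centered Gaussian pairs (Fisher, 1924). Bernstein's inequality and a union bound give a uniform error $O_P(r_n)$ for $k\le n/2$. Estimating the other parameters by zero costs $O(n^{-\beta})$, which is $O(r_n)$ when $\beta\ge1/2$. ∎

## Appendix D Regularity conditions for the classical families

We prove Proposition 5.1. Constants now depend on the parameter ranges and the degrees of freedom.

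The five families are exchangeable. Reflections replace $H(x,y)$ by $-H(-x,y)$ or $H(x,-y)$, which preserves Assumption 1. For each family, with real parameter $\vartheta$, we check (a) and one of (b), (b′).

- **(a)** $\nabla(\Lambda\circ H)$ is bounded, and $\langle x\rangle\lesssim\langle y\rangle+\langle H\rangle$.
- **(b)** For Gaussian, Frank and Clayton copulas: Assumption 1(ii) holds, and $H$ is $C^2$ in $(\vartheta,x,y)$, with derivatives bounded by a multiple of a power of $N$.
- **(b′)** For Gumbel and Student copulas: $H$ is $C^1$ in $(\vartheta,x,y)$, $\nabla H$ is bounded, and $|\partial_\vartheta H|\lesssim N^2$.

These properties imply Assumption 1. Part (i) follows from (a), since $H(x,y)$ is logistic and independent of $y$. Under (b′), part (ii) holds because the parameter is bounded away from zero.

For part (iii), let the coordinate of $G$ for a family be $\partial_\vartheta H|_{\vartheta=0}$ under (b), and zero under (b′). Differentiating $\int\Lambda(H_\vartheta(x,y))\,d\Lambda(y)=\Lambda(x)$ shows that $G$ is centered. On one axis, the inequalities follow from Taylor's formula under (b). Under (b′), they follow from $|H|\lesssim N$, the derivative bounds and the gap around zero. For parameters on different axes, compare each of them with $0$.

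### D.1 Gaussian copulas

Let $\chi=\Lambda^{-1}\circ\Phi$. Mills' ratio gives $\chi'(a)\asymp\langle a\rangle$, $|\chi''|\lesssim1$ and $\langle\chi(a)\rangle\asymp\langle a\rangle^2$. With $x=\chi(a)$ and $y=\chi(b)$,
$$H=\chi(\zeta),\qquad\zeta=\frac{a-\rho b}{\sqrt{1-\rho^2}}.$$
Property (a) follows from $\Lambda\circ H=\Phi(\zeta)$ and $|a|\le|b|+|\zeta|$. The polynomial bounds in (b) follow from the chain rule.

The gradient of $\chi(\zeta)-\chi(a)$ in $(a,b)$ is $O(|\rho|(\langle a\rangle+\langle b\rangle))$. Put $\alpha=|a'-a|$ and $\beta=|b'-b|$. The increment of $H-H_0$ is then at most a constant times
$$|\rho|\,(\langle a\rangle+\langle b\rangle+\alpha+\beta)(\alpha+\beta).$$
Now $|x'-x|\gtrsim\langle a\rangle\alpha+\alpha^2$ and $|y'-y|\gtrsim\langle b\rangle\beta+\beta^2$. So this increment is at most a constant times
$$|\rho|\big\{(1+\langle b\rangle/\langle a\rangle)|x'-x|+\langle a\rangle|y'-y|\big\},$$
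which gives Assumption 1(ii).

### D.2 Student copulas

Let $F_\nu$ be the Student distribution function. Its tails are polynomial, so $\chi_\nu=\Lambda^{-1}\circ F_\nu\circ\sinh$ has a derivative bounded above and away from zero. With $a=F_\nu^{-1}(\Lambda(x))$ and $b=F_\nu^{-1}(\Lambda(y))$,
$$H=\chi_{\nu+1}(\operatorname{arsinh}\zeta),\qquad\zeta=(a-\rho b)\Big\{\frac{\nu+1}{(\nu+b^2)(1-\rho^2)}\Big\}^{1/2}.$$
We have $\langle a\rangle\lesssim\langle b\rangle\langle\zeta\rangle$, and hence
$$\langle a\rangle|\partial_a\zeta|+\langle b\rangle|\partial_b\zeta|+|\partial_\rho\zeta|\lesssim\langle\zeta\rangle.$$
Thus all first derivatives of $H$ are bounded. Taking logarithms in $\langle a\rangle\lesssim\langle b\rangle\langle\zeta\rangle$ completes (a).

### D.3 Frank copulas

The density $c_\vartheta$ is positive and jointly smooth on the closed square, including at $\vartheta=0$. With $u=\Lambda(x)$ and $v=\Lambda(y)$,
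$$H-x=\ln\int_0^1c_\vartheta(wu,v)\,dw-\ln\int_0^1c_\vartheta(1-w(1-u),v)\,dw.$$
This is a smooth function of $(\vartheta,u,v)$ on a compact set, and it vanishes at $\vartheta=0$. Properties (a) and (b) follow.

### D.4 Clayton copulas

In this subsection and the next, put
$$s=-\ln\Lambda(x),\quad r=-\ln\Lambda(y),\quad w=-\ln\Lambda(H),\quad g(s)=1-e^{-s}\asymp\min(s,1).$$
Then $\langle x\rangle\asymp1+s+\ln^+(1/s)$, $w/g(w)\le1+w$, and
$$\partial_xH=\frac{g(s)\,\partial_sw}{g(w)},\qquad\partial_yH=\frac{g(r)\,\partial_rw}{g(w)},\qquad\partial_\vartheta H=-\frac{\partial_\vartheta w}{g(w)}.\tag{D.1}$$

For the Clayton copula, $w=(1+\vartheta)\omega$, where
$$e^{\vartheta\omega}-1=e^{-\vartheta r}(e^{\vartheta s}-1).$$
Thus $\omega\le s\le r+\omega$, which gives the inequality in (a). Differentiation gives $\partial_s\omega=g(\vartheta\omega)/g(\vartheta s)$ and $\partial_r\omega=-g(\vartheta\omega)$. By (D.1),
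$$0\le\partial_xH\le(1+\vartheta)\,\frac{g(\vartheta\omega)/g(\omega)}{g(\vartheta s)/g(s)},\qquad|\partial_yH|\le\frac{\vartheta w}{g(w)}\lesssim\vartheta\langle x\rangle.$$

For $\vartheta\le1$, the ratio $g(\vartheta s)/g(s)$ is nondecreasing in $s$, because $sg'(s)/g(s)=s/(e^s-1)$ decreases. For $\vartheta\ge1$, this ratio lies in $[1,\vartheta]$. Hence $\partial_xH\le1+O(\vartheta)$. Changing first $y$ and then $x$ proves Assumption 1(ii). Also $|\partial_y(\Lambda\circ H)|\le|\partial_rw|\le1+\vartheta$, which completes (a).

For smoothness up to $\vartheta=0$, let $k(s)=\ln((e^s-1)/s)$. This function is smooth on $\mathbb R$, with $0\le k'\le1$ and $k''$ bounded. We have
$$\ln\omega+k(\vartheta\omega)=\ln s+k(\vartheta s)-\vartheta r,$$
$$\ln s+k(s)=-x,\qquad\ln r+k(r)=-y,\qquad H=-\ln w-k(w).$$
The first three left-hand sides have derivatives at least one in $\ln\omega$, $\ln s$ and $\ln r$ respectively. Implicit differentiation therefore bounds the first two derivatives of $H$ by polynomials in $(s,r)$. This proves (b).

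### D.5 Gumbel copulas

Put $A=(s^\vartheta+r^\vartheta)^{1/\vartheta}$ and $\ell=\ln(A/r)$. Then
$$w=A-r+(\vartheta-1)\ell=Ag(\ell)+(\vartheta-1)\ell.$$
Since $A\le r+s$, we have $w\le s+(\vartheta-1)s/r$. Also $s\le A\le r+w$. These give the inequality in (a).

Using $(s/A)^\vartheta=g(\vartheta\ell)\le\vartheta g(\ell)$, we find
$$s\,\partial_sw=(A+\vartheta-1)g(\vartheta\ell)\in[0,\vartheta w],\qquad r\,\partial_rw=A-r-s\,\partial_sw\in[-\vartheta w,w].$$
Direct differentiation also gives $|\partial_sw|\le1+\vartheta/s$ and $|\partial_rw|\le1+\vartheta/r$. By (D.1), $\nabla H$ is bounded.

Finally, put $\xi=\ln(s/r)$, so that $\ell\le\langle\xi\rangle$. Then
$$|\partial_\vartheta\ell|=|\xi\,g(\vartheta\ell)-\ell|/\vartheta\lesssim\langle\xi\rangle g(\ell).$$
Since $\partial_\vartheta w=(A+\vartheta-1)\partial_\vartheta\ell+\ell$ and $\ell\le w/(\vartheta_0-1)$, we get $|\partial_\vartheta w|\lesssim\langle\xi\rangle w$. Hence $|\partial_\vartheta H|\lesssim\langle\xi\rangle(1+w)\lesssim N^2$.

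### D.6 Identification and condition (3.3)

For the elliptical, Frank, Clayton and Gumbel families, $C(1/2,1/2)$ equals respectively
$$\frac14+\frac{\arcsin\rho}{2\pi},\qquad\frac1\vartheta\ln\frac{1+e^{\vartheta/2}}2,\qquad(2^{\vartheta+1}-1)^{-1/\vartheta},\qquad2^{-2^{1/\vartheta}}.$$
Each has a positive derivative in the parameter. So the members of a family are distinct, and $\partial_\vartheta C$ never vanishes identically.

Different families meet only at independence. Among non-independence members, only the Frank density is bounded. The Gaussian copula has no tail dependence, and the Student copula has it in all four corners. Each reflection of the Clayton or Gumbel copula has it in exactly one corner. Near the opposite corner, the Clayton density is bounded and the Gumbel density is not.

The derivatives $\partial_\vartheta C$ at independence are
$$\Phi'(\Phi^{-1}(u))\,\Phi'(\Phi^{-1}(v)),\qquad\tfrac12uv(1-u)(1-v),\qquad uv\ln u\ln v,$$
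together with the reflections of the last one. No two of them are proportional.

Suppose that Assumption 2 fails for every $m$. Then there are $\eta_m\ne\eta_m'$ whose moment vectors of order $m$ differ by at most $|\eta_m-\eta_m'|/m$. By (b) and (b′), each family is a $C^1$ curve in $L^1([0,1]^2)$. So, along a subsequence,
$$(C_{\eta_m}-C_{\eta_m'})/|\eta_m-\eta_m'|$$
converges in $L^1$. The limit is a non-zero multiple of a difference of distinct members, or $\pm\partial_\vartheta C$, or a nontrivial combination of two derivatives at independence. In every case it is non-zero.

On the other hand,
$$\int u^jv^l\,d(C-C')=jl\int u^{j-1}v^{l-1}(C-C')\,du\,dv.$$
The limit is therefore orthogonal to all polynomials, a contradiction. This proves Assumption 2.

Finally, $u\mapsto\partial_1C(u,1/2)$ is monotone in each family. For the Student copula, this follows from the formula in Section D.2 with $a=0$. The other four families are stochastically monotone. Thus $C(u,1/2)-u/2$ is concave or convex and vanishes at both end points. Unless $C=C_0$, it is non-zero at $u=1/2$. This gives (3.3). ∎

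## References

Aas, K., Czado, C., Frigessi, A. and Bakken, H. (2009). Pair-copula constructions of multiple dependence. *Insurance Math. Econom.* 44.

Baxter, G. (1961). A convergence equivalence related to polynomials orthogonal on the unit circle. *Trans. Amer. Math. Soc.* 99.

Bedford, T. and Cooke, R. M. (2002). Vines: a new graphical model for dependent random variables. *Ann. Statist.* 30.

Bücher, A. and Pakzad, C. (2024). The empirical copula process in high dimensions: Stute's representation and applications. arXiv:2405.05597.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. *Ann. Probab.* 45.

Czado, C. (2019). *Analyzing Dependent Data with Vine Copulas.* Springer.

Fan, J. and Li, R. (2001). Variable selection via nonconcave penalized likelihood and its oracle properties. *J. Amer. Statist. Assoc.* 96.

Fermanian, J.-D. and Poignard, B. (2021). Sparse M-estimators in semi-parametric copula models. arXiv:2112.12351.

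Fisher, R. A. (1924). The distribution of the partial correlation coefficient. *Metron* 3.

Gauss, J. and Nagler, T. (2025). Properties of stepwise parameter estimation in high-dimensional vine copulas. arXiv:2511.17291.

Genest, C., Ghoudi, K. and Rivest, L.-P. (1995). A semiparametric estimation procedure of dependence parameters in multivariate families of distributions. *Biometrika* 82.

Gijbels, I., Omelka, M. and Veraverbeke, N. (2015). Estimation of a copula when a covariate affects only marginal distributions. *Scand. J. Stat.* 42.

Hobæk Haff, I. (2013). Parameter estimation for pair-copula constructions. *Bernoulli* 19.

Hobæk Haff, I. and Segers, J. (2015). Nonparametric estimation of pair-copula constructions with the empirical pair-copula. *Comput. Statist. Data Anal.* 84.

Liu, H., Han, F., Yuan, M., Lafferty, J. and Wasserman, L. (2012). High-dimensional semiparametric Gaussian copula graphical models. *Ann. Statist.* 40.

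Nagler, T., Bumann, C. and Czado, C. (2019). Model selection in sparse high-dimensional vine copula models with an application to portfolio risk. *J. Multivariate Anal.* 172.

Portier, F. and Segers, J. (2018). On the weak convergence of the empirical conditional copula under a simplifying assumption. *J. Multivariate Anal.* 166.

Shah, R. D. and Peters, J. (2020). The hardness of conditional independence testing and the generalised covariance measure. *Ann. Statist.* 48.

Shayevitz, O. and Feder, M. (2011). Optimal feedback communication via posterior matching. *IEEE Trans. Inform. Theory* 57.

Xue, L. and Zou, H. (2012). Regularized rank-based estimation of high-dimensional nonparanormal graphical models. *Ann. Statist.* 40.

Zhang, C.-H. (2010). Nearly unbiased variable selection under minimax concave penalty. *Ann. Statist.* 38.
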